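\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Optimal Redundancy in Exact Channel Synthesis\\ via Kraft's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sriramu and Wagner showed that the cost of exactly synthesizing $n$ uses of a channel exceeds the mutual information by $o(\log n)$ bits if the channel is singular and by at most about $\frac12\log n$ bits otherwise, with a matching converse for full-support finite channels. We give an elementary proof of both results. The scheme consists of one fixed prefix code and a rejection rule that is verified by a telescoping product. The converse is a union bound followed by Sperner's theorem, and it applies to every non-singular channel with finite mutual information.
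\end{abstract}

\section{Introduction}
Some lossy compressors, such as dithered quantizers, are designed to perturb their input by noise of a prescribed law. \emph{Exact channel synthesis} is the general form of this task. An encoder sees $X$ and sends a prefix-free message. A decoder, who shares unlimited randomness with the encoder, must then output $Y$ with a given conditional law $p_{Y|X}$. The expected message length is at least $I(X;Y)$, and the excess is called the \emph{redundancy}.

Sriramu and Wagner~\cite{SW} discovered that the redundancy of $n$ i.i.d.\ copies depends on whether the channel is \emph{singular}, meaning that its log-likelihood ratio (LLR) can be read off from the output. The unnormalized redundancy is $o(\log n)$ for singular channels and about $\frac12\log n$ for the others.\footnote{Logarithms and entropies are to base $2$.} Their scheme first synthesizes a quantized LLR, with the help of two further levels of LLRs, and then synthesizes the output. Their converse uses sharp counts of type classes. The shortest later proof of achievability that we know, due to Li~\cite{Li26}, relies on the theory of Poisson point processes.

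We show that Kraft's inequality is essentially all that is needed. The idea is easiest to see for a singular channel. Sort the outputs according to their LLR, rounded up to an integer $l$. If class $l$ has probability $p_L(l)$, draw $\lceil 2^l p_L(l)\rceil$ candidates from it and give each one a codeword of $l+2$ bits. These lengths satisfy Kraft's inequality. Whatever the input, the laws of the candidates add up to at least the desired output law, and this lets the encoder extract an exact sample, with probability $\frac12$, in one pass through the list. The LLR is never drawn in advance, so there is no preliminary stage. For a general channel, we add to $l$ the number of bits needed to describe the rounded LLR given the output, and change nothing else.

The converse uses Kraft's inequality in the opposite direction to show that these extra bits are unavoidable.

\section{Background}
Bennett et al.~\cite{BSST} and Winter~\cite{Winter} identified the mutual information as the first-order cost of channel synthesis. Harsha et al.~\cite{Harsha} and Li and El Gamal~\cite{LEG} gave one-shot schemes with logarithmic redundancy, by greedy rejection sampling and by the Poisson functional representation respectively.

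After~\cite{SW}, Flamich, Sriramu and Wagner~\cite{FSW} extended the converse to general alphabets under a finite-variance assumption. They used a lower bound that builds on~\cite{LEG,GF} and is now called the functional information. Flamich and Hill~\cite{FH} reproved the singular case with bits-back coding. Hill et al.~\cite{HALF} showed that rejection sampling attains the functional information within a constant when the likelihood ratio is bounded. Li~\cite{Li26} and Flamich et al.~\cite{FHAL} removed the boundedness condition by using the Poisson functional representation.

Several ingredients of our proof are borrowed. Quantizing the LLR, and drawing proposals conditionally on its value, are ideas of~\cite{SW}. Our rejection rule is the one-item case of Alaei's solution to the ``magician's problem''~\cite{Alaei}, familiar from online contention resolution~\cite{FSZ}. The sampler of~\cite{Harsha} likewise divides by a survival probability. In the converse, the combination of Kraft's inequality with a union bound goes back to Barron~\cite{Barron} and was used in lossy coding by Kontoyiannis~\cite{Kont}. We apply it to a discretized form of the width function of~\cite{GF}; see~\cite{EF} for a similar rank statistic. The anti-concentration step is the argument of Erd\H{o}s~\cite{Erdos}, with the reduction to two-point laws that underlies the Kolmogorov--Rogozin inequality~\cite{Rogozin}. Fan~\cite{Fan} recently used that inequality in a converse for lossy source coding.

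\section{Problem Setup}
Let $(X,Y)\sim p_{XY}$ take values in Polish spaces $\mathcal X$ and $\mathcal Y$. We always assume that $I=I(X;Y)$ is finite, so that
\begin{equation}
r(x,y)=\frac{dp_{XY}}{d(p_X\times p_Y)}(x,y)
\end{equation}
exists. We fix a finite version with $\int r(x,y)\,p_X(dx)=1$ for every $y$. Then $r(x,y)\,p_X(dx)$ is the law of $X$ given $Y=y$, and $r(x,y)\,p_Y(dy)$ is the law of $Y$ given $X=x$ for almost every $x$. The LLR is $\imath=\log r$. The random variable $\imath(X,Y)$ is integrable and has mean $I$.

\begin{definition}
Let $X^n$ be i.i.d.\ $p_X$. An \emph{$n$-length code} consists of common randomness $U$, independent of $X^n$, a measurable encoder $f(x^n,u)\in\{0,1\}^*$ whose range is prefix-free for each $u$, and a measurable decoder $g$. It \emph{simulates the channel} if $Y^n=g(f(X^n,U),U)$ makes $(X^n,Y^n)$ i.i.d.\ $p_{XY}$.
\end{definition}

\begin{definition}
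Write $\ell(\cdot)$ for the length of a string. The \emph{minimum average rate} $R_n$ is the infimum of $\frac1n\E[\ell(f(X^n,U))]$ over the $n$-length codes that simulate the channel.
\end{definition}

Thus $nR_n$ is the quantity $R_1$ for the pair $(X^n,Y^n)$, whose mutual information is $nI$ and whose LLR is
\begin{equation}
\imath_n=\sum_{j=1}^n\imath(X_j,Y_j).
\end{equation}

\section{Prior Results}
The best current route to the results of~\cite{SW} passes through the functional information $I_{\mathrm F}$, a conditional differential entropy that satisfies~\cite{FHAL,Li26}
\begin{equation}\label{eq:IF}
I_{\mathrm F}\le R_1\le I_{\mathrm F}+\log e+1 .
\end{equation}
Li's proof of the upper bound starts from the correctness of the Poisson functional representation. It applies the Mecke equation to bound the entropy of the selected point given the whole process, and the message is then entropy-coded conditionally on that process. A maximum-entropy property of the log-normal law yields the term $\frac12\log n$. The lower bound in~\eqref{eq:IF} is proved by Palm calculus in~\cite{FSW}, and by disintegration and a rearrangement inequality in~\cite{FHAL}. The asymptotic converse in~\cite{FSW} then rests on a central limit argument, or alternatively on refined large deviations.

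We use none of these results or tools. Besides Jensen's inequality and basic properties of discrete entropy, we need only the following classical facts, the last of them only in the converse.
\begin{itemize}
\item \emph{Kraft's inequality}~\cite{CT}. A countable family of positive integers $\ell_m$ can be realized as the lengths of a binary prefix-free code if $\sum_m2^{-\ell_m}\le1$. The lengths of every prefix-free code satisfy this inequality.
\item \emph{Gibbs' inequality}~\cite{CT}. If $A$ is discrete, then $H(A|B)\le\E[-\log q(A|B)]$ for every conditional probability mass function $q$.
\item \emph{Sperner's theorem}~\cite{Sperner}. A family of subsets of a $K$-element set, none of which contains another, has at most $\binom{K}{\lfloor K/2\rfloor}$ members.
\end{itemize}

\section{Results}
\begin{definition}
The channel is \emph{singular} if $\imath(X,Y)$ is almost surely equal to a function of $Y$, and \emph{non-singular} otherwise.
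\end{definition}

Erasure channels and additive uniform noise are the standard singular examples. Let
\begin{equation}
v=\E\big[\Var(\imath(X,Y)\mid Y)\big]\in[0,\infty],
\end{equation}
so that singularity means $v=0$. The next two theorems contain Theorems~1 and~2 of~\cite{SW}.

\begin{theorem}[Achievability]\label{thm:ach}
If the channel is singular, then $nR_n\le nI+6$ for all $n$, and
\begin{equation}
\lim_{n\to\infty}\frac{R_n-I}{\log n/n}=0 .
\end{equation}
If it is non-singular and $v<\infty$, then $nR_n\le nI+\log(1+\sqrt{nv})+9$ for all $n$, and so
\begin{equation}\label{eq:half}
\limsup_{n\to\infty}\frac{R_n-I}{\log n/n}\le\frac12 .
\end{equation}
\end{theorem}

The statement in~\cite{SW} mentions no variance condition, but its proof uses $\Var(\imath(X,Y))<\infty$ (see Lemma~5 there). The condition $v<\infty$, which also appears in~\cite{Li26}, is weaker. Some such condition is necessary: the Appendix gives a channel with $I<\infty$ for which~\eqref{eq:half} is false.

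\begin{theorem}[Converse]\label{thm:conv}
For every non-singular channel there is a constant $C$ such that, for all $n$,
\begin{equation}
nR_n\ge nI+\tfrac12\log n-C .
\end{equation}
\end{theorem}

Theorem~\ref{thm:conv} does not require finite alphabets, full support or finite variance. When $0<v<\infty$, and in particular for non-singular channels on finite alphabets, the two theorems show that the limit in~\eqref{eq:half} exists and equals $\frac12$.

Both proofs work with the rounded LLR
\begin{equation}
\Gamma(x,y)=\lceil\imath(x,y)\rceil,\qquad \Gamma=\Gamma(X,Y),
\end{equation}
where $\Gamma(x,y)=-\infty$ if $r(x,y)=0$. For an integer $\gamma$, the probability $p(\gamma|y)=\Pr(\Gamma=\gamma\mid Y=y)$ is the $p_X$-integral of $r(\cdot,y)$ over the set where $2^{\gamma-1}<r(\cdot,y)\le2^\gamma$. Therefore
\begin{equation}\label{eq:level}
2^{\gamma-1}\,p_X\{x:\Gamma(x,y)=\gamma\}\ \le\ p(\gamma|y)\ \le\ 2^{\gamma}.
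\end{equation}
Lemmas~\ref{lem:rate} and~\ref{lem:lower} below give the one-shot bounds
\begin{equation}\label{eq:oneshot}
I+H(\Gamma|Y)-4\ \le\ R_1\ \le\ I+H(\Gamma|Y)+6 .
\end{equation}
This is a discrete counterpart of~\eqref{eq:IF}. Its constants are worse than those of~\cite{Li26,FHAL}; what we gain is an elementary proof, together with a prefix code that does not depend on the common randomness.

\section{Achievability}
We describe the rejection rule, build a one-shot scheme on it, and then apply the scheme to blocks.

\subsection{Rejection Sampling Algorithm}
Let $V_1,V_2,\ldots$ be a finite or infinite list of independent candidates, with $V_m\sim Q_m$. Let $a_m:\mathcal Y\to[0,1]$ be measurable weights whose means $w_m=\int a_m\,dQ_m$ sum to $1$. Put
\begin{equation}
c_m=2-\sum_{k<m}w_k\in[1,2].
\end{equation}
Using independent coins, \emph{accept} candidate $m$ with probability $a_m(V_m)/c_m$. Let $M$ be the first accepted index. If there is none, the pass \emph{fails}.

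\begin{lemma}\label{lem:select}
For every $m$ and every measurable $B\subseteq\mathcal Y$,
\begin{equation}
\Pr(M=m,\ V_m\in B)=\frac12\int_B a_m\,dQ_m .
\end{equation}
In particular, the pass succeeds with probability exactly $\frac12$.
\end{lemma}
\begin{proof}
Candidate $k$ is rejected with probability $1-w_k/c_k=c_{k+1}/c_k$. By independence, the first $m-1$ candidates are all rejected with probability $c_m/c_1=c_m/2$. Independently of this, candidate $m$ is accepted and lies in $B$ with probability $c_m^{-1}\int_Ba_m\,dQ_m$. Multiply the two probabilities.
\end{proof}

\subsection{Achievability Scheme}
Define the \emph{level}
\begin{equation}
L(x,y)=\Gamma(x,y)+\big\lceil-\log p(\Gamma(x,y)|y)\big\rceil,\qquad L=L(X,Y).
\end{equation}
On the $p_{XY}$-null set where $r(x,y)=0$ or $p(\Gamma(x,y)|y)=0$, put $L(x,y)=\infty$. By~\eqref{eq:level}, $L$ is almost surely a nonnegative integer. For a singular channel it is just $\Gamma$.

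Suppose that $L(x,y)=l<\infty$ and $\Gamma(x,y)=\gamma$. Given $Y=y$, the event $\Gamma=\gamma$ implies $L=l$. Hence
\begin{equation}\label{eq:key}
r(x,y)\ \le\ 2^\gamma\ \le\ 2^l\,p(\gamma|y)\ \le\ 2^l\,p_{L|Y}(l|y).
\end{equation}
The scheme is as follows. Only levels with $p_L(l)>0$ are used.
\begin{enumerate}
\item \emph{Code.} Fix a prefix-free code that has, for each level $l$,
\begin{equation}
N_l=\lceil2^lp_L(l)\rceil\quad\text{words of length }l+2 .
\end{equation}
List the words in order of length.
\item \emph{Codebooks.} A codebook attaches an independent draw from $p_{Y|L=l}$ to each word of level $l$. The common randomness consists of an i.i.d.\ sequence of codebooks and the encoder's coins.
\item \emph{Encoder.} On input $x$, give a candidate $y$ of level $l$ the weight
\begin{equation}\label{eq:weight}
a_l(x,y)=\frac{r(x,y)\,p_L(l)}{N_l\,p_{L|Y}(l|y)}\quad\text{if }L(x,y)=l,
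\end{equation}
and the weight $0$ otherwise. Run the rejection rule on one codebook after another until a pass succeeds, say the $J$th. Send $J-1$ zeros, a one, and the word of the selected candidate.
\item \emph{Decoder.} Output the candidate attached to that word in codebook $J$.
\end{enumerate}

\subsubsection{Validity}
\begin{lemma}\label{lem:valid}
The scheme is well defined. The input, the selected level and the output have the same joint law as $(X,L,Y)$, and $\E[J]=2$.
\end{lemma}
\begin{proof}
The code exists by Kraft's inequality, since
\begin{equation}
\sum_{l}N_l\,2^{-l-2}\le\frac14\sum_{l\ge0}\big(p_L(l)+2^{-l}\big)=\frac34 .
\end{equation}
The messages are then prefix-free as well. By~\eqref{eq:key}, $a_l\le2^lp_L(l)/N_l\le1$. By Bayes' rule, for almost every $x$,
\begin{equation}\label{eq:mass}
N_l\,a_l(x,y)\,p_{Y|L=l}(dy)
=\mathbf 1\{L(x,y)=l\}\,r(x,y)\,p_Y(dy)
=\Pr(L=l,\ Y\in dy\mid X=x).
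\end{equation}
So the mean weights of all the candidates in a codebook sum to $1$, and Lemma~\ref{lem:select} applies. Summing its conclusion over the $N_l$ words of level $l$, and noting that each earlier pass fails with probability $\frac12$, we get
\begin{equation}
\Pr(J=j,\ \text{selected level}=l,\ \text{output}\in B\mid X=x)=2^{-j}\Pr(L=l,\ Y\in B\mid X=x).
\end{equation}
Both remaining claims follow. On the null event that $x$ is exceptional or that every pass fails, the encoder sends an arbitrary fixed message of the allowed form.
\end{proof}

\subsubsection{Rate Analysis}
\begin{lemma}\label{lem:rate}
$R_1\le I+H(\Gamma|Y)+6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:valid}, the expected message length is $\E[J]+\E[L]+2=\E[L]+4$. Each of the two roundings in $L$ adds less than one bit, so $\E[L]\le I+H(\Gamma|Y)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Let $\Gamma_n=\lceil\imath_n\rceil$. Lemma~\ref{lem:rate}, applied to $(X^n,Y^n)$, gives
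\begin{equation}
nR_n\le nI+H(\Gamma_n|Y^n)+6 .
\end{equation}
If the channel is singular, then $\Gamma_n$ is a function of $Y^n$ and the entropy vanishes. The limit is $0$ because $R_n\ge I$; the weaker bound $nR_n\ge nI-4$ from Lemma~\ref{lem:lower} also suffices.

Now let $v<\infty$ and $s=1+\sqrt{nv}$. The variable $\imath_n-\E[\imath_n|Y^n]$ is a sum of $n$ independent centered terms of variance $v$. Hence the integer $D=\Gamma_n-\lceil\E[\imath_n|Y^n]\rceil$ satisfies $\E|D|\le s$. Also
\begin{equation}
\sum_{d\in\mathbb Z}2^{-|d|/s}\le1+2\int_0^\infty2^{-t/s}\,dt=1+2s\log e\le4s .
\end{equation}
Gibbs' inequality with $q(d)$ proportional to $2^{-|d|/s}$ now yields
\begin{equation*}
H(\Gamma_n|Y^n)\le H(D)\le\frac{\E|D|}{s}+\log(4s)\le\log s+3 .\qedhere
\end{equation*}
\end{proof}

\section{Converse}
We first show that every code pays for $H(\Gamma|Y)$, and then bound this entropy from below for blocks.

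\begin{lemma}\label{lem:lower}
$R_1\ge I+H(\Gamma|Y)-4$.
\end{lemma}
\begin{proof}
Define
\begin{equation}
T(\gamma,y)=p_X\{x:\Gamma(x,y)\ge\gamma\},\qquad Z(x,y)=-\log T(\Gamma(x,y),y)\in[0,\infty].
\end{equation}
For fixed $y$, the set $\{x:Z(x,y)\ge t\}$ is the union of the nested sets $\{x:\Gamma(x,y)\ge\gamma\}$ that have measure at most $2^{-t}$. So its $p_X$-measure is at most $2^{-t}$.

Take any code that simulates the channel, and let $\Lambda=\ell(f(X,U))$. Since $U$ is independent of $X$, a union bound over the messages $m$ in the range of $f(\cdot,u)$, followed by Kraft's inequality, gives
\begin{equation}
\Pr\big(Z(X,Y)\ge\Lambda+t\mid U=u\big)
\le\sum_m p_X\big\{x:Z(x,g(m,u))\ge\ell(m)+t\big\}
\le\sum_m2^{-\ell(m)-t}\le2^{-t}.
\end{equation}
Averaging over $u$ and integrating over $t\ge0$, we obtain $\E[Z(X,Y)]\le\E[\Lambda]+\log e$.

On the other hand, by~\eqref{eq:level},
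\begin{equation}
T(\gamma,y)\le2^{2-\gamma}\,q(\gamma|y),\qquad\text{where}\quad q(\gamma|y)=\sum_{k\ge0}2^{-k-1}p(\gamma+k|y).
\end{equation}
Being a mixture of shifts of $p(\cdot|y)$, the function $q(\cdot|y)$ is a probability mass function on $\mathbb Z$. By Gibbs' inequality,
\begin{equation}
\E[Z(X,Y)]\ge\E[\Gamma]-2+\E[-\log q(\Gamma|Y)]\ge I-2+H(\Gamma|Y).
\end{equation}
The lemma follows because $2+\log e<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Lemma~\ref{lem:lower} applied to $(X^n,Y^n)$, it is enough to show that $H(\Gamma_n|Y^n)\ge\frac12\log n-O(1)$.

Let $X'$ be a conditionally independent copy of $X$ given $Y$. Non-singularity means that $\imath(X,Y)\ne\imath(X',Y)$ with positive probability. So there is an integer $k\ge1$ with
\begin{equation}
\theta=\Pr\big(|\imath(X,Y)-\imath(X',Y)|\ge1/k\big)>0 .
\end{equation}
Take $n$ independent copies $(X_j,X_j',Y_j)$ of this triple. Let $A_j\le B_j$ be the numbers $\imath(X_j,Y_j)$ and $\imath(X_j',Y_j)$ in increasing order, and let $F=(Y_j,A_j,B_j)_{j\le n}$. Swapping $X_j$ with $X_j'$ changes neither $F$ nor the joint law. Hence, given $F$, the sum $\imath_n$ is distributed as
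\begin{equation}\label{eq:coins}
\sum_{j=1}^nA_j+\sum_{j=1}^n\varepsilon_j(B_j-A_j),
\end{equation}
where the $\varepsilon_j\in\{0,1\}$ are independent fair bits.

Call $j$ \emph{wide} if $B_j-A_j\ge1/k$. The number $K$ of wide indices is a function of $F$ and is binomial with parameters $(n,\theta)$. Fix $F$ and the bits of the other indices, and identify the remaining bits with a subset of the wide indices. Enlarging this subset raises~\eqref{eq:coins} by at least $1/k$. So among the subsets that place~\eqref{eq:coins} in a given half-open interval of length $1/k$, none contains another. The event $\Gamma_n=\gamma$ corresponds to $k$ such intervals, and Sperner's theorem gives\footnote{For the second inequality, $2^{-K}\binom{K}{\lfloor K/2\rfloor}=\prod_{j=1}^{\lceil K/2\rceil}\frac{2j-1}{2j}$, and the square of this product is at most $\prod_{j=1}^{\lceil K/2\rceil}\frac{2j-1}{2j+1}\le\frac1{K+1}$.}
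\begin{equation}
\Pr(\Gamma_n=\gamma\mid F)\le k\,2^{-K}\binom{K}{\lfloor K/2\rfloor}\le\frac{k}{\sqrt{K+1}} .
\end{equation}
Finally, $\E\big[\frac1{K+1}\big]=\frac{1-(1-\theta)^{n+1}}{(n+1)\theta}\le\frac1{n\theta}$. By Jensen's inequality,
\begin{equation*}
H(\Gamma_n|Y^n)\ge H(\Gamma_n|F)\ge\tfrac12\E[\log(K+1)]-\log k\ge\tfrac12\log(n\theta)-\log k .\qedhere
\end{equation*}
\end{proof}

\appendix
The following example is not used in the proofs above. It shows that the variance condition in Theorem~\ref{thm:ach} cannot simply be omitted.

\begin{lemma}
There is a non-singular channel with $I<\infty$ and $nR_n\ge nI+\frac23\log n-O(1)$.
\end{lemma}
\begin{proof}
Let $(\pi_k)_{k\ge1}$ be the probability mass function proportional to $k^{-5/2}$. Choose disjoint subintervals of $[0,1)$ of lengths $2^{-k}\pi_k$. Let $W$ have the density $h$ that equals $2^k$ on the $k$th interval and $0$ elsewhere. Let $X$ be uniform on $[0,1)$ and independent of $W$, and let $Y=X+W \bmod 1$.

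Then $Y$ is uniform and independent of $W$. So $\imath(X,Y)=\log h(W)$ has law $\pi$ and is independent of $Y$. The channel is therefore non-singular, $I=\sum_kk\pi_k$ is finite, and $H(\Gamma_n|Y^n)=H(\Gamma_n)$, where $\Gamma_n$ is a sum of $n$ independent draws from $\pi$.

Let $\phi$ be the characteristic function of one draw. Since $1-\cos z\ge2z^2/\pi^2$ for $|z|\le\pi$, there is a constant $c>0$ such that, for $0<|t|\le\pi$,
\begin{equation}
1-|\phi(t)|^2=\sum_{j,k\ge1}\pi_j\pi_k\big(1-\cos((k-j)t)\big)
\ge\frac{2\pi_1t^2}{\pi^2}\sum_{1\le k\le\pi/|t|}k^2\pi_{k+1}\ge c\,|t|^{3/2}.
\end{equation}
The last step holds because $k^2\pi_{k+1}$ is at least a constant times $k^{-1/2}$. By Fourier inversion,
\begin{equation}
\max_\gamma\Pr(\Gamma_n=\gamma)\le\frac1{2\pi}\int_{-\pi}^{\pi}|\phi(t)|^n\,dt
\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-cn|t|^{3/2}/2}\,dt=O(n^{-2/3}).
\end{equation}
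Hence $H(\Gamma_n)\ge\frac23\log n-O(1)$, and Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\end{document}
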